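\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scN}{\mathcal{N}}
\newcommand{\tS}{\widetilde{\Sigma}}

\title{Seiberg Duality and Networks on Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify reduced bicolored networks, up to the moves that realize Seiberg duality, on every compact oriented surface with boundary and on every closed oriented surface of genus at least two. In the bordered case an equivalence class is determined by the homotopy classes of the zig-zag paths. In the closed case one more integer is needed. We also find exactly which data occur, and compute the number of gauge and flavor groups from them. This extends the classifications by permutations on the disc and by Newton polygons on the torus. The proposal of Xie and Yamazaki that permutations and winding numbers suffice is correct on the annulus, and fails in general once the Euler characteristic is negative.
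\end{abstract}

\section{Introduction}

A supersymmetric gauge theory usually has many Lagrangian descriptions, and it is hard to tell by inspection whether two large quivers are related by a chain of Seiberg dualities \cite{Seiberg}. For the 4d $\scN=1$ theories defined by bicolored networks on a surface \cite{XY,Franco}, Seiberg duality at a node with $N_f=2N$ is a local move of the network. One can therefore look for global data which decide whether two networks are related by moves.

The first example is the disc. Reduced planar networks are classified by permutations \cite{Postnikov,Thurston}, and Xie and Yamazaki used this to classify the associated gauge theories \cite{XY}.

The second example is the torus. Minimal networks are classified there by Newton polygons \cite{GK}, and Galashin and George extended this to networks which are only assumed to admit no reduction \cite{GG}. Networks on the annulus have been studied in \cite{GSV,Chepuri}.

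The third example is a special family on general surfaces: the networks built from ideal triangulations \cite{XY} and, more generally, Goncharov's ideal webs \cite{Goncharov,Liao}. Their zig-zag paths only go around marked points and punctures.

For a general network on a general surface, the natural reducedness condition is imposed in the universal cover, and Berggren and Serhiyenko have shown that it is equivalent to cancellativity of the dimer algebra \cite{BS}. Bocklandt's survey \cite{Bocklandt} formulates existence and uniqueness for triple crossing diagrams in terms of homotopy classes of strands, and reviews the proofs of \cite{Thurston,GK}. We know of no classification when the fundamental group is non-abelian, and \cite{Goncharov} describes that problem as wild. Xie and Yamazaki asked for one, and conjectured that the global data are a permutation together with the winding numbers of the zig-zag paths \cite[section 2.6]{XY}.

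In this paper we solve this classification problem (Theorem \ref{main}). Winding numbers must be replaced by homotopy classes, and on a closed surface an integer must be added. The resulting data are a complete invariant, and they are subject only to a few explicit constraints.

The difficulty is that zig-zag paths must cross each other alternately from the left and from the right, so they cannot be pulled tight. We show in section \ref{sec.curves} that this requirement can be dropped without changing the set of equivalence classes. The curves can then be straightened (section \ref{sec.straight}). In section \ref{sec.properties} we count the gauge groups and compare our answer with the conjecture.

As in the planar case, what is classified is equivalence under the moves. We do not address whether the theories flow to interacting fixed points, or whether other kinds of duality relate different classes.

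\section{Bicolored Network on a Surface}

\subsection{Network and Moves}

Let $\Sigma$ be a compact connected oriented surface with $n\ge0$ marked points on its boundary. We assume that $\partial\Sigma\neq\emptyset$ or that $\Sigma$ is closed of genus $g\geq2$.\footnote{The sphere carries no reduced network, and the closed torus is treated in \cite{GK,GG}.} Boundary circles without marked points are allowed.

A \emph{network} $\scG$ is a finite graph embedded in $\Sigma$, up to isotopy fixing $\partial\Sigma$. It meets $\partial\Sigma$ exactly in the marked points, which have degree one. The other vertices are black or white and have degree at least two. If $\Sigma$ is closed we take $\scG$ non-empty. Two networks are \emph{equivalent} if they are related by the following moves.
\begin{itemize}
\item[(M1)] Reverse the colors around a disc face bounded by four distinct trivalent vertices of alternating colors (the square move).
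\item[(M2)] Merge two adjacent internal vertices of the same color, or unmerge them.
\item[(M3)] Insert or remove a vertex of degree two.
\end{itemize}
The moves preserve the Euler characteristic $\chi(\scG)$ and the integer $k$ defined by
\begin{equation}\label{kdef}
2k-n=\sum_{v\ \mathrm{internal}}\mathrm{col}(v)\,(\deg v-2),
\end{equation}
where $\mathrm{col}(v)$ is $1$ for black and $-1$ for white vertices.

\subsection{The Gauge Theories}

Call $\scG$ \emph{cellular} if it is connected, its faces are simply connected, and every cycle contains vertices of degree at least three of both colors. The moves preserve these conditions. The last one ensures that merging produces a bipartite graph without loops.

The rules of \cite{XY} attach a quiver gauge theory to a cellular network. Closed faces give $SU(N)$ gauge groups, faces at the boundary give $SU(N)$ flavor groups, edges give bifundamental fields, and vertices give superpotential terms, with some omissions at the boundary. The move (M1) is a Seiberg duality, while (M2) and (M3) integrate massive fields in or out. Equivalent cellular networks thus define dual theories. Our classification holds whether or not the network is cellular.

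\subsection{Reduced Network}

Regard the marked points as black. Cut each edge with differently colored ends at its midpoint, and thicken the black and white pieces of $\scG$ into regions which narrow to corners at the cuts. The boundaries of these regions form curves which cross at the cuts. We orient them with black on the left and white on the right. These curves are the \emph{strands}, and they follow the zig-zag paths. A black region meets $\partial\Sigma$ in a short interval $I_i$ around the marked point $i$. One strand ends at one endpoint of $I_i$, and one starts at the other.

We call $\scG$ \emph{reduced} if the lifts of its strands to the universal cover $\tS$ satisfy two conditions.
\begin{itemize}
\item[(R1)] No lifted strand is closed, crosses itself, or ends at the lifted interval where it starts.
\item[(R2)] No two lifted strands have two crossings which both pass in the same order.
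\end{itemize}
On the disc this is Postnikov's criterion, with lollipops excluded as in \cite{XY}. (A crossing on a boundary edge is the first on one strand and the last on the other, so it plays no role in (R2).) We will see that the moves preserve (R1) and (R2). A bubble violates them, so no bubble reduction is ever possible in the class of a reduced network.

Besides standard surface topology, we use two results from the literature.
\begin{itemize}
\item[(P)] Two reduced networks on a disc whose strands define the same permutation are equivalent \cite[Theorems 13.2 and 13.4]{Postnikov}.\footnote{If an unmerging in \cite{Postnikov} creates a tree hanging off the graph, delete such trees from all intermediate graphs. This gives a sequence of moves in our sense. A hanging tree cannot be a leg of a square move, since the pruned graph would then be equivalent to one with a bubble.}
\item[(H)] On a compact surface with a finite non-empty vertex set meeting every boundary circle, any two ideal triangulations are related by flips and isotopy \cite{Hatcher}. Self-folded triangles are allowed.
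\end{itemize}

\subsection{Classification by Homotopy Classes}

The strand starting at $i$ ends at a marked point $\pi(i)$, and defines a homotopy class $\gamma_i$ of paths from $i$ to $\pi(i)$. The closed strands define a finite multiset $Z$ of free homotopy classes of oriented loops. The \emph{global data} of $\scG$ are $(\pi,\gamma_1,\dots,\gamma_n,Z)$ if $\partial\Sigma\ne\emptyset$, and $(Z,k)$ if $\Sigma$ is closed.

\begin{theorem}\label{main}
Two reduced networks on $\Sigma$ are equivalent if and only if they have the same global data. The data which occur are exactly those satisfying the following conditions.
\begin{itemize}
\item[(A1)] No $\gamma_i$ is the class of a constant path. No class in $Z$ is trivial or a proper power.
\item[(A2)] The cycle $\sum_i\gamma_i+\sum_{z\in Z}z$ vanishes in $H_1(\Sigma;\bZ)$.
\item[(A3)] If $\Sigma$ is closed, then $Z\ne\emptyset$ and $k\equiv \mathrm{Area}(C)/2\pi \pmod{2g-2}$. Here $C$ is an integral $2$-chain bounded by the geodesic representatives of $Z$ in a hyperbolic metric.
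\end{itemize}
\end{theorem}

The proof occupies the next two sections.

\section{From Curves to Networks}\label{sec.curves}

\subsection{Diagrams and Levels}

A \emph{diagram} consists of finitely many oriented immersed curves, again called strands, and an integer $w(R)$ for each complementary region $R$, called its \emph{level}. The strands have only transverse double points, and meet $\partial\Sigma$ as the strands of a network do. If $\Sigma$ is closed there is at least one strand. The level on the left of a strand exceeds that on the right by one. It equals $1$ along the intervals $I_i$ and $0$ along the rest of $\partial\Sigma$.

Thus $w$ is a $2$-chain whose boundary is the sum of the strands and the $I_i$. It exists exactly when (A2) holds. It is unique if $\partial\Sigma\neq\emptyset$, and unique up to a constant otherwise. A network gives a diagram $D(\scG)$ in which black regions, faces and white regions have levels $1$, $0$ and $-1$.\footnote{The idea of deforming strands through non-alternating positions appears in the Legendrian picture of \cite{Thurston,STWZ}.}

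A diagram is \emph{reduced} if it satisfies (R1) and (R2). Two reduced diagrams differ by a \emph{disc move} if they agree, levels included, outside an embedded disc $B$ in the interior of $\Sigma$, and pair the points on $\partial B$ in the same way inside $B$. We always take $\partial B$ in general position. Reduced diagrams are \emph{equivalent} if disc moves and isotopies join them through reduced diagrams. They are \emph{equivalent within $[a,b]$} if this can be done with all levels in $[a,b]$. Equivalence preserves $\pi$, the $\gamma_i$ and $Z$.

A region has \emph{corners} at crossings and \emph{sides} along strands; a side may be a whole circle. A region is \emph{oriented} if it lies to the left of all its sides or to the right of all of them. The levels around a crossing are $l-1,l,l+1,l$. Hence, if all levels lie in $[a,b]$, the regions of level $a$ are oriented and have disjoint embedded closures. The same holds for level $b$.

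A \emph{bridge} is an embedded arc across a region, with its ends on sides, which lies to the left of the strand at both ends or to the right at both ends. It is \emph{good} if each of its lifts joins two different lifted strands. We use two operations.
\begin{itemize}
\item \emph{Tightening} replaces the arcs in a disc by embedded arcs with the same endpoints, any two of which cross at most once. Examples are removing an empty bigon and inverting an empty triangle (a Reidemeister III move).
\item \emph{Pinching} pushes the strand at one end of a bridge along the bridge and across the strand at the other end. This creates two crossings, which the two strands pass in opposite orders.
\end{itemize}

\begin{lemma}\label{ops}
Let $D$ be a reduced diagram.
\begin{itemize}
\item[(i)] Tightening gives a reduced diagram.
\item[(ii)] Pinching along a good bridge gives a reduced diagram.
\item[(iii)] Let $\alpha$ be a bridge in an oriented region which is not good. Then $\alpha$ and the segment of the lifted strand between its ends bound an empty half-disc: a disc embedded in $\Sigma$ which contains no crossing and meets the strands only in that segment.
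\end{itemize}
\end{lemma}

Part (ii) is a version of \cite[Lemma 15(a)]{Thurston}.

\begin{proof}
We work in $\tS$. By (R1), a lifted strand followed in either direction reaches $\partial\tS$ or leaves every compact set. So it cannot stay inside a disc in the interior.

(i) If two new arcs cross, their endpoints interleave, so the old arcs crossed too. This gives (R1). Suppose that new strands $S,T$ both pass a crossing of arcs $s,t$ and later a crossing of arcs $s',t'$. If $s\neq s'$ and $t\neq t'$, the old crossings of these arcs violate (R2). Otherwise we may assume that $s=s'$ and $t\ne t'$. The arcs $t,t'$ are disjoint, and the new arc $s$ crosses $t$ once and then $t'$. So $t$ separates the starting point of $s$ from $t'$. This property depends only on the endpoints. The old arc $s$ therefore also met $t$ before $t'$, contrary to (R2).

(ii) No self-crossing is created. A violation of (R2) involves at most two lifts of the pinch, so we may perform these one at a time. Let the bridge $\alpha$ join $p\in S$ to $q\in T$. A violation would require an old crossing which follows $p$ on $S$ and $q$ on $T$, or one which precedes both. By symmetry consider the first case, and let $z$ be the first such crossing along $S$. Then $\alpha\cup S[p,z]\cup T[q,z]$ is a simple closed curve. Since $\alpha$ is on the same hand of $S$ and of $T$, the backward rays of $S$ from $p$ and of $T$ from $q$ leave this curve on opposite sides. One of them, say that of $T$, enters the disc bounded by the curve. It can leave only through $S[p,z]$. The crossing where it leaves precedes $z$ on both strands, contrary to (R2).

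(iii) Let the region lie to the right of its sides, and let $\alpha$ join $p$ to a later point $q$ of $S$. Then $S[p,q]\cup\alpha$ bounds a disc $\Delta$. It lies to the right of $S[p,q]$, since otherwise the rest of $S$ would be trapped in it. Suppose that $S[p,q]$ contains a crossing, and let $x$ be the first one, with a strand $T$. The region has a corner at $x$ and lies to the right of $T$, so $T$ enters $\Delta$ at $x$. It must leave through a later point of $S[p,q]$, contrary to (R2). So there is no crossing, and no strand meets the interior of $\Delta$.

The translates of $\alpha$ are disjoint, so two translates of $\Delta$ are disjoint or nested. Nesting would give a deck transformation a fixed point. Hence $\Delta$ embeds in $\Sigma$.
\end{proof}

The strands divide $\partial B$ into arcs, and the next lemma lets us choose these conveniently.

\begin{lemma}\label{tidy}
Let $D,D'$ differ by a disc move and have levels in $[a,b]$. After an isotopy, the disc $B$ can be chosen so that every arc of $\partial B$ of level $a$ or $b$ is a good bridge in both diagrams, or else $D=D'$.
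\end{lemma}

\begin{proof}
Choose the isotopy and $B$ so that $\partial B$ meets the strands as few times as possible. If it misses them, then $B$ is empty by (R1), and $D=D'$. Otherwise, note that the pairings agree, so an arc of $\partial B$ is good for $D$ exactly when it is good for $D'$.

Suppose that an arc $\alpha$ of level $a$ or $b$ is not good. It cuts off an empty half-disc $H$ in $D$. Passing to an innermost such arc, we may assume that $H\cap\partial B=\alpha$. If $H$ lies outside $B$, it is common to both diagrams, and we add a neighborhood of it to $B$. If $H$ lies inside $B$, the ends of $\alpha$ are paired in $B$. Lemma \ref{ops}(iii) then gives an empty half-disc $H'\subset B$ for $D'$. We isotope $D'$ inside $B$ so that $H'=H$, and remove a neighborhood of $H$ from $B$. In both cases $\partial B$ loses two intersection points, a contradiction.
\end{proof}

\subsection{Seiberg Duality as a Disc Move}

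\begin{proposition}\label{three}
The moves preserve reducedness. The map $\scG\mapsto D(\scG)$ is a bijection from equivalence classes of reduced networks to classes of reduced diagrams with levels in $[-1,1]$ under equivalence within $[-1,1]$.
\end{proposition}

\begin{proof}
\emph{Moves are disc moves.} The move (M2) does not change the diagram. Neither does (M3), unless the vertex differs in color from both its neighbors. Removing such a vertex is a tightening. Inserting it is a pinch along a bridge transverse to an edge. This bridge is good, because an empty half-disc cut off by it would contain an internal vertex of degree one.

For (M1), first insert white vertices of degree two on the four legs. In a disc whose boundary passes through these vertices there are four arcs, forming two antiparallel pairs. Tighten them to a $2\times2$ grid. Its central quadrilateral is oriented, of level $-2$. A bridge between opposite sides of it is good by Lemma \ref{ops}(iii). Pinch along this bridge and invert the two resulting triangles. The two choices of opposite sides give the diagrams before and after the square move. So (M1) preserves reducedness and is a disc move.

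\emph{A diagram determines a network up to moves.} Let $D$ be reduced with levels in $[-1,1]$, and let $R$ have level $\pm1$. Call the corners and marked points of $R$ its \emph{ends}. By (R1), $R$ is not a disc with fewer than two ends. It therefore has a \emph{spine}: a graph onto which it deformation retracts, meeting $\partial R$ exactly in the ends, with no other vertices of degree one. Color the spines black at level $1$ and white at level $-1$, and join them at the crossings. This gives a network with diagram $D$, and every such network arises in this way.

If $R$ is a disc with two ends or an annulus with none, its spine is a segment or a circle. Otherwise (M2) and (M3) make any spine trivalent. It is then dual to an ideal triangulation whose vertices are the components of $\partial R$ minus the ends. A flip is dual to a merging followed by an unmerging. By (H), the network is unique up to (M2) and (M3).

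\emph{Disc moves are sequences of moves.} Let $D,D'$ have levels in $[-1,1]$ and differ in a disc $B$ chosen as in Lemma \ref{tidy}. Cut the regions of level $\pm1$ along $\partial B$, and count the midpoints of the cuts as additional ends. The cuts are good, so no piece is a disc with one end. Choose spines for the pieces, using the same ones for $D$ and $D'$ outside $B$. The two networks then agree outside $B$. Inside $B$ they are reduced networks on a disc with the same permutation, so they are equivalent by (P).
\end{proof}

\subsection{Collapsing a Level}

We now remove the restriction on the levels. Let $D$ be reduced with levels in $[a,b]$, where $a\le-2$ and $b\ge1$. The regions of level $a$ do not touch $\partial\Sigma$.

A \emph{cut system} is a finite set of disjoint good bridges in these regions such that, after pinching along all of them, every region of level $a$ is a bigon or a triangle. The associated \emph{collapse} of $D$ is obtained by pinching, removing these bigons, and inverting these triangles. A pinch creates a bigon of level $a+2$, and an inverted triangle has level $a+3\le b$. So the collapse has levels in $[a+1,b]$. By Lemma \ref{ops} it is reduced and equivalent to $D$.\footnote{When only three consecutive levels occur, this operation is essentially the T-duality of plabic graphs \cite{PSW,CLSW}, or the involution on webs in \cite{Goncharov}. Here we apply it to diagrams with any number of levels.}

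Cut systems exist. Given a region $R$ of level $a$, shrink each side to a vertex and open each corner into a boundary segment. A side which is a circle becomes an interior vertex. By Lemma \ref{ops}(iii), the good bridges are the arcs which do not contract to a vertex. By (R1), $R$ is not a disc with fewer than two corners. If $R$ is a bigon we use no bridge, and if it is an annulus without corners we use one bridge across it. In every other case $R$ has an ideal triangulation, and we use its interior edges.

\begin{proposition}\label{collapse}
Let $a\leq-2$ and $b\geq1$. If $D,D'$ are equivalent within $[a,b]$, then any collapse of $D$ and any collapse of $D'$ are equivalent within $[a+1,b]$.
\end{proposition}

\begin{proof}
First let $D=D'$. Suppose that a cut system produces a bigon of level $a$ with exactly one corner coming from a bridge $\alpha$. Then deleting $\alpha$ gives a cut system with an isotopic collapse. Indeed, the pinch along $\alpha$ turns one crossing of two strands into three consecutive crossings, and removing the bigon returns to one. By such deletions we reach a cut system of the kind just constructed.

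For a bigon or an annulus that cut system is unique up to isotopy. By (H), it remains to compare two triangulations related by a flip. Pinch along their common edges first. The flip then takes place in an embedded quadrilateral of level $a$. The two collapses agree outside a disc neighborhood of this quadrilateral, and pair its boundary points in the same way. Both are reduced with levels in $[a+1,b]$, so they differ by one disc move within $[a+1,b]$.

Now let $D,D'$ differ by a disc move. By the first part we may choose the cut systems. Take $B$ as in Lemma \ref{tidy}, and pinch both diagrams along the arcs of $\partial B$ of level $a$. The resulting diagrams are reduced, and each region of level $a$ now lies entirely inside or entirely outside $B$. Complete the cut systems by choosing bridges in these regions, with the same choices outside $B$. The two collapses differ by a disc move in $B$. The general case follows by applying this to each step of an equivalence.
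\end{proof}

Exchanging left and right, we can in the same way collapse the top level $b$ when $b\ge2$ and $a\le-1$.

\begin{corollary}\label{bijection}
The map $\scG\mapsto D(\scG)$ is a bijection from equivalence classes of reduced networks to equivalence classes of all reduced diagrams.
\end{corollary}

\begin{proof}
Repeated collapses bring any reduced diagram into the range $[-1,1]$. By Proposition \ref{three} the map is surjective. If $D(\scG)$ and $D(\scG')$ are equivalent, they are equivalent within some finite range $[a,b]\supset[-1,1]$. They have no regions outside $[-1,1]$, so they are their own collapses. Proposition \ref{collapse} thus shrinks the range one level at a time to $[-1,1]$. By Proposition \ref{three}, $\scG$ and $\scG'$ are equivalent.
\end{proof}

\section{Straightening the Strands}\label{sec.straight}

It remains to classify reduced diagrams. We have seen that they satisfy (A2). They also satisfy (A1). Trivial classes are excluded by (R1). If a closed strand represents $h^m$ with $m\ge2$, it lifts to a closed curve of degree $m$ in the annulus $\tS/\langle h\rangle$, and that curve crosses itself. So a lift $S$ crosses some $h^jS$ at a point $x$, and again at $h^mx$. This violates (R1) or (R2).

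\subsection{Bordered Surfaces}

\begin{proposition}\label{bordered}
If $\partial\Sigma\neq\emptyset$, any data satisfying (A1) and (A2) come from exactly one equivalence class of reduced diagrams.
\end{proposition}

We will order strands by their itineraries, as in the classical computation of intersection numbers \cite{CL}.

\begin{proof}
Cut $\Sigma$ into discs, called \emph{tiles}, along disjoint arcs, called \emph{walls}, which avoid the $I_i$. Orient each wall. The tiles of $\tS$ form a tree. We bring a reduced diagram to a normal form in three steps.

\emph{Step 1: removing backtracking.} Suppose that an arc in a tile has both ends on the same wall side of that tile. Choose one which spans a minimal interval $J$ of the wall. Tighten the tile so that this arc runs alongside $J$, and push it through the wall. The number of points on the walls drops by two, so the process stops. Each lifted strand now follows a path in the tree without backtracking. This path, its \emph{itinerary}, is determined by its homotopy class. In particular, it meets each lifted wall at most once.

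\emph{Step 2: separating the two directions.} If two neighboring strands pass through a wall in opposite directions, the piece of wall between them is a bridge. It is good by Step 1. Pinching along it exchanges the two points on the wall. We can thus arrange that on every wall all positive passages precede all negative ones. Then tighten every tile.

Two lifted strands which pass through a lifted wall in the same direction now cross at most once. Indeed, they visit their common tiles in the same order and cross at most once in each, so two crossings would violate (R2).

\emph{Step 3: postponing the crossings.} Call a pair of points on a wall an \emph{inversion} if the two lifted strands pass there in the same direction and have crossed earlier. If there is an inversion, then in some tile two arcs cross and leave through the same side. The arcs leaving through that side occupy consecutive points on it, and start elsewhere on the boundary of the tile. Two of them cross exactly when their starting points are out of order. So some neighboring pair of them crosses.

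Exchange the endpoints of this pair, draw tight arcs for the new pairing, and restore the endpoints by one crossing next to the wall. This is a tightening, and it does not change which arcs cross. Now push that crossing through the wall. The tiles stay tight, because these two lifted strands cross only once. One inversion disappears and the others are unaffected. After finitely many steps there are no inversions.

\emph{Uniqueness.} In this normal form, consider two lifted strands passing through a lifted wall in the same direction, and follow them backwards. They may reach a tile which they enter at different places, that is, through different walls or with at least one of them starting there. They do not cross between that entry and the given wall. Their order on the wall is therefore fixed by the order of the two places around the tile.

Otherwise their itineraries share an infinite ray. Both itineraries are then periodic, so they coincide. By (A1), the two strands are lifts of different copies of the same class in $Z$. They never cross, since a crossing would repeat periodically and violate (R2). We number the copies of each class from left to right, and this fixes their order on every wall.

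The data thus determine the order of the points on each wall, and their pairing in each tile. After an isotopy, two normal forms with the same data differ by one tightening in each tile.

\emph{Existence.} Given the data, take the corresponding itineraries. Place their passages on the walls, positive before negative. Order the passages in each direction from left to right by their backward itineraries in the planar tree of tiles, as above, and break ties by numbering the copies of each closed class. Join these points by tight arcs in the tiles.

A lifted strand visits each tile at most once, so (R1) follows from (A1). Two lifted strands which share only one tile, or visit their common tiles in opposite orders, satisfy (R2). If they visit them in the same order, our ordering prevents a crossing in any tile which they leave together. They then cross at most once. So the diagram is reduced, and (A2) supplies its levels.
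\end{proof}

Together with Corollary \ref{bijection}, this proves Theorem \ref{main} for bordered surfaces.

\subsection{Closed Surfaces}

\begin{proposition}\label{closed}
Let $\Sigma$ be closed of genus $g\ge2$, and let $Z\neq\emptyset$ satisfy (A1) and (A2). There is a reduced diagram with classes $Z$. It is unique up to equivalence and adding a constant to the levels.
\end{proposition}

The shortening argument below follows the method of \cite{HS,GS}.

\begin{proof}
Fix a hyperbolic metric. For existence, push the geodesics of $Z$ to their right by distinct small distances. In the Poincar\'e disc the lifts are circular arcs. Two of them cross once if their geodesics cross. Otherwise they are disjoint, because disjoint lifts of finitely many closed geodesics are uniformly separated. A small perturbation removes triple points and gives a reduced diagram.

For uniqueness, let $D$ be reduced. Take a sequence $D_j$ of equivalent diagrams whose total length tends to the infimum over the class. Parametrize the strands at constant speed. By the Arzel\`a--Ascoli theorem we may assume that each strand converges uniformly to a closed curve $c$, and that its speed converges to some $\ell>0$.

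We claim that $d(c(s),c(t))=\ell|t-s|$ whenever $|t-s|$ is small. Otherwise there is $\eta>0$ such that, for large $j$, the part of the strand over $[s,t]$ is longer than the distance between its ends by at least $\eta$. This part lies in a small embedded round disc. Replace all arcs of $D_j$ in that disc by geodesic chords, slightly perturbed. This is a tightening which lowers the total length by at least $\eta/2$, and that is impossible for large $j$. Hence each limit $c$ is the closed geodesic of its class.

Fix a geodesic triangulation of $\Sigma$ whose vertices avoid the geodesics of $Z$. Let $\Sigma^\circ$ be the complement of small discs around the vertices. For large $j$, the strands of $D_j$ lie in $\Sigma^\circ$ and are homotopic there to their geodesics. Apply Steps 1--3 of the previous proof in $\Sigma^\circ$, with the edges of the triangulation as walls. These steps do not use the levels. Conditions (R1) and (R2) in $\tS$ imply the same conditions in the universal cover of $\Sigma^\circ$, which maps to $\tS$.

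We must check that the diagram stays reduced in $\Sigma$. For tightenings this is Lemma \ref{ops}(i). After Step 1 every strand has the same itinerary as its geodesic, so each of its lifts to $\tS$ meets each lifted edge at most once. The bridges in Step 2 are therefore good in $\Sigma$, and Lemma \ref{ops}(ii) applies. The classes of the geodesics in $\Sigma^\circ$ depend only on $Z$. So the strands of any two resulting normal forms differ by isotopy and tightenings, and the levels are determined up to a constant.
\end{proof}

\subsection{The Integer $k$}

For a region $R$ with $c(R)$ corners put $e(R)=\chi(R)-c(R)/4$. For a diagram with $X$ crossings put\footnote{These are sums of the type used by Viro for Arnold's invariants of curves \cite{Viro}. Thurston related one such invariant to the number of triple crossings in the plane \cite{Thurston}.}
\begin{equation}
M_p=\sum_R w(R)^p\,e(R)\quad(p=0,1,2),\qquad Q=\frac X2-M_2 .
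\end{equation}
Euler's formula gives $M_0=\chi(\Sigma)$.

A pinch involves three consecutive levels $l,l+1,l+2$. It increases $X$ by $2$ and changes $M_p$ by
\[
\tfrac12\left[l^p-2(l+1)^p+(l+2)^p\right],
\]
which is $0$ for $p=1$ and $1$ for $p=2$. Removing an oriented bigon is the inverse of a pinch. Inverting an oriented triangle preserves $X$ and changes $M_p$ by
\[
\pm\tfrac14\left[(l+3)^p-3(l+2)^p+3(l+1)^p-l^p\right]=0 .
\]
So collapses preserve $M_1$ and $Q$.

For $D(\scG)$, let $\chi_\bullet$ and $\chi_\circ$ be the total Euler characteristics of the black and the white regions. Each crossing has one black and one white corner, so $M_1=\chi_\bullet-\chi_\circ$ and $M_2=\chi_\bullet+\chi_\circ-X/2$. Also $\chi(\scG)=\chi_\bullet+\chi_\circ-X$. If $\Sigma$ is closed, the sum of $\deg v-2$ is $X-2\chi_\bullet$ over black vertices and $X-2\chi_\circ$ over white ones. Hence
\begin{equation}\label{invariants}
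Q=-\chi(\scG),\qquad\text{and}\qquad M_1=-k\ \text{ if $\Sigma$ is closed}.
\end{equation}
The right-hand sides are invariant under the moves. By Corollary \ref{bijection}, every reduced diagram equivalent to $D(\scG)$ collapses to a network equivalent to $\scG$. So \eqref{invariants} holds with $Q$ and $M_1$ computed from any such diagram.

Now let $\Sigma$ be closed. Adding $t$ to the levels changes $k$ by $-tM_0=t(2g-2)$. By Proposition \ref{closed}, the classes with given $Z$ are therefore labelled bijectively by $k$, which runs through one residue class modulo $2g-2$.

To identify the residue, multiply the Gauss--Bonnet formula for each region by its level and sum. At a crossing the exterior angles are $\theta,\pi-\theta,\theta,\pi-\theta$ and the levels are $l-1,l,l+1,l$. Their contribution is $2\pi l$, the same as for right angles. This gives
\[
2\pi M_1=-\int_\Sigma w\,dA+\int_{\mathrm{strands}}\kappa\,ds ,
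\]
where $\kappa$ is the geodesic curvature. Apply this to the pushed-off geodesics and let the distances tend to zero. We get $2\pi k=\mathrm{Area}(C)$, where $C$ is the limit of the $2$-chain $w$. This is (A3), and the proof of Theorem \ref{main} is complete.

\section{Properties of the Theories}\label{sec.properties}

\subsection{Counting the Gauge Groups}

A cellular network with $F$ faces satisfies $\chi(\scG)-n+F=\chi(\Sigma)$. Combining this with \eqref{invariants} gives the following.

\begin{corollary}\label{count}
The theory of a reduced cellular network has
\begin{equation}
F=\chi(\Sigma)+n+\frac X2-\sum_R w(R)^2\Bigl(\chi(R)-\frac{c(R)}4\Bigr)
\end{equation}
gauge and flavor groups in total. The right-hand side may be computed from any reduced diagram with the same global data, where $k=-M_1$ in the closed case. There are at most $n$ flavor groups, and exactly $n$ if no face touches $\partial\Sigma$ twice.
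\end{corollary}

As an example, let every boundary circle be marked, with $n\ge3$ for the disc. Let each strand run along the boundary from $i$ to the next marked point but one, with the interior on its left. There are $n$ crossings, $n$ discs of level $1$ with two corners each, and one region of level $2$ with $n$ corners and Euler characteristic $\chi(\Sigma)$. The formula gives $n-3\chi(\Sigma)$ gauge groups, the number of interior edges of an ideal triangulation. Collapsing the region of level $2$ amounts to choosing such a triangulation. Up to an exchange of colors, this recovers the basic triangulation networks of \cite[section 3]{XY}.

\subsection{Comparison with Winding Numbers}

On the annulus a homotopy class is specified by its endpoints and a winding number. Theorem \ref{main} therefore confirms the conjecture of \cite{XY} there. The situation changes when $\pi_1(\Sigma)$ is non-abelian.

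\begin{corollary}
Let $\chi(\Sigma)<0$, and let every boundary circle be marked. There is an infinite family of reduced cellular networks with the same permutation and the same homology classes of strands, whose numbers of gauge groups are all different. They are thus inequivalent, even up to homeomorphisms of $\Sigma$. If $\Sigma$ is closed, the strands can be taken to have the same homotopy classes.
\end{corollary}

\begin{proof}
Choose a filling closed curve $\delta$ which is not a proper power. Filling means that any simple closed curve or proper arc disjoint from a representative of $\delta$ is contractible or parallel to the boundary. Put $Z=\{\delta,\delta^{-1}\}$.

If $\partial\Sigma\neq\emptyset$, choose for each $i$ a loop $\eta_i$ in the commutator subgroup of $\pi_1(\Sigma,i)$ which is not a power of the boundary loop through $i$. This is possible because that subgroup is not cyclic. For $m\geq1$ let $\pi$ be the identity and $\gamma_i=\eta_i^m$. The boundary loop generates a maximal cyclic subgroup, so $\gamma_i$ is not a power of it either. These data satisfy (A1) and (A2), and their homology classes do not depend on $m$. If $\Sigma$ is closed, take $k=m(2g-2)$ instead. Theorem \ref{main} gives reduced networks $\scG_m$, from which we remove the vertices of degree two.

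We check that $\scG_m$ is cellular. A simple closed curve disjoint from the strands cannot be parallel to the boundary, since it would confine some $\gamma_i$ to a collar. So it bounds a disc, and this disc contains no strand by (R1). Hence the faces are simply connected. There is also no cycle of one color, since such a cycle misses the strands and has strands on both sides. An arc in a face joining two different boundary segments would cut off a disc containing a marked point $i$, and $\gamma_i$ would be constant. So no face touches $\partial\Sigma$ twice, and it follows that $\scG_m$ is connected.

In the bordered case, the strand $\gamma_1$ closes up to an $m$-th power, so it has at least $m-1$ self-crossings. Thus $\scG_m$ has at least $m-1$ edges. All internal degrees are at least three, so Euler's formula bounds the number of edges by $3(F-\chi(\Sigma))$. Hence the number $F-n$ of gauge groups tends to infinity with $m$, and a subsequence gives the family.

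In the closed case, let $\delta$ be in minimal position with $x$ double points, and use the diagram of two antiparallel copies of it. Choose the levels to vanish away from a neighborhood of $\delta$. There are $4x$ crossings, and all regions of non-zero level are quadrilaterals. So $M_1=M_2=0$. Adding $m$ to the levels gives the class of $\scG_m$, and Corollary \ref{count} gives
\[
F=2x+(m^2-1)(2g-2).\qedhere
\]
\end{proof}

\section{Outlook}

Whether two reduced networks on a surface are related by square moves is now a question about words in the fundamental group, together with one integer in the closed case. Several questions remain.

Our notion of reducedness is the one given by zig-zag paths. On the disc it is the same as admitting no reduction after any sequence of moves. On the torus the latter class is larger, and includes networks with closed strands which are proper powers \cite{GG}. We have not classified this larger class on other surfaces.

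The dynamics is also open. Which global data on a bordered surface admit R-charges compatible with unitarity? Can the central charges be read off from the straightened strands, as the number of gauge groups can?

Finally, on the disc the classes label the cells of the totally non-negative Grassmannian. Theorem \ref{main} gives an index set for a possible generalization of these cells. It would be interesting to describe the relations among them which come from deleting an edge, that is, from Higgsing.

\end{document}
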